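# A short proof of the strong-coupling theorem for 2+1 fermionic lattice trimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdullaev, Khalkhuzhaev and Kholmatov showed that, at strong coupling, the bound states of two fermions and a third particle on $\mathbb Z^3$ are governed by critical mass ratios. We give a short, self-contained proof. An exact symmetry exchanges the two edges of the two-particle band, and one inequality between quadratic forms counts the eigenvalues at an edge. The proof also gives the exact number of eigenvalues below the band and in the whole gap above it, for every quasimomentum and every noncritical mass ratio, with an explicit bound on the coupling.

## 1. Introduction

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$, with Haar measure of total mass one, and let $\vec\pi=(\pi,\pi,\pi)$. For a mass ratio $\gamma>0$ and a quasimomentum $K\in\mathbb T$ put
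$$
\varepsilon(p)=\sum_{j=1}^3(1-\cos p_j),\qquad E(p,q)=E_K(p,q)=\varepsilon(p)+\varepsilon(q)+\gamma\,\varepsilon(K-p-q).
$$
Then $0\le E\le M:=12+6\gamma$. For $\lambda>0$, the Hamiltonian acts on the antisymmetric functions in $L^2(\mathbb T\times\mathbb T)$ by
$$
H=E-\lambda V,\qquad Vf(p,q)=\int f(s,q)\,ds+\int f(p,s)\,ds .
$$
For large $\lambda$, the essential spectrum below $E_{\min}=\min E$ is an interval $[\tau_-,\tau_+]$, the *two-particle band*. We reprove this fact. The *gap* is $(\tau_+,E_{\min})$.

Eigenvalues are counted with multiplicity, and parity refers to $(p,q)\mapsto(-p,-q)$. We write $w=\int\varepsilon^{-1}=0.505462019\ldots$ for Watson's integral [8].

### The known theorem

The following statement collects Theorems 1.2, 1.3, 1.5 and 1.6 of [1]. It incorporates two small corrections, which are justified in Section 3.

**Theorem A.** *Let $T_\lambda\to\infty$ with $T_\lambda=o(\lambda)$, and put $I_\lambda=[\tau_+,\tau_++T_\lambda]$. For each $K$ there are positive numbers $\gamma_1,\tilde\gamma_1$ and $\gamma_2<\tilde\gamma_2$ such that the following holds for each fixed $\gamma$ and all large $\lambda$.*

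1. *Below $\tau_-$ there is no eigenvalue if $\gamma<\gamma_1$, at least one if $\gamma>\gamma_1$, and at least three if $\gamma>\tilde\gamma_1$.*
2. *In $I_\lambda$ there is no eigenvalue if $\gamma<\gamma_2$, at least one if $\gamma>\gamma_2$, and at least three if $\gamma>\tilde\gamma_2$.*
3. *For $K=0$,*
$$\gamma_1=\tilde\gamma_1=\Big(\int\frac{\sin^2p_1}{\varepsilon}\Big)^{-1}\approx4.7655 .$$
*If $\gamma>\gamma_1$, the spectrum below $\tau_-$ is one triple eigenvalue, with odd eigenfunctions.*
4. *For $K=0$,*
$$\gamma_2\le\frac{3w}{3w-1}\approx2.9365,\qquad \tilde\gamma_2=\Big(\int\frac{(\cos p_1-\cos p_2)^2}{2\varepsilon}\Big)^{-1}\approx5.3985 .$$
*Eigenvalues in the interior of $I_\lambda$ have even eigenfunctions and lie in $(\tau_+,\tau_++\gamma)$.*

The proof in [1] first establishes an HVZ theorem, expands the two-particle eigenvalue in $1/\lambda$, and locates its extrema. It then splits an energy-dependent compact operator into principal and residual parts and takes limits. The case $K=0$ needs further series expansions, with separate estimates on each side of the band.

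The spectrum below the band had been treated earlier for $K$ near $0$ in [2] and for $K=\vec\pi$ in [3]. The repulsive problem with $K_1=K_2=K_3$ is studied in [4].

More recently, Dolgopolov [5] treated the model on $\mathbb Z^2$ by a Feshbach–Schur reduction to an effective atom–dimer operator. In [6, Remark 5.21], three-dimensional critical ratios are identified with inverse eigenvalues of a threshold matrix. The transfer theorem of [5] compares eigenvalue counts up to an energy shift $O(1/\lambda)$. A comparison of that kind does not exclude eigenvalues within $O(1/\lambda)$ of the band, so it gives neither the absence nor the uniqueness statements of Theorem A.

### What is new

We prove the following stronger result. Let $N_-$ and $N_+$ be the numbers of eigenvalues of $H$ in $(-\infty,\tau_-)$ and in $(\tau_+,E_{\min})$. Put $K_-=K$ and $K_+=K+\vec\pi$.

**Theorem B.** *There are numbers $0<\Gamma_1(K)\le\Gamma_2(K)\le\Gamma_3(K)<\infty$, depending only on $K$, such that the following holds whenever $\delta:=36M^3/\lambda<1$.*

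**(a)** *The essential spectrum of $H$ below $E_{\min}$ is an interval $[\tau_-,\tau_+]\subset(-\lambda,M-\lambda)$.*

**(b)** *For each sign,*
$$
\#\{j:\gamma>(1+\delta)\Gamma_j(K_\pm)\}\le N_\pm\le N_\pm+\dim\ker(H-\tau_\pm)\le\#\{j:\gamma\ge(1-\delta)\Gamma_j(K_\pm)\}.
$$

**(c)** *Each eigenvalue $z$ counted by $N_\pm$ satisfies $\gamma/2-6-\delta\le|z-\tau_\pm|\le\gamma/2+\delta$.*

**(d)** *If $K_\pm=0$, each such eigenvalue is triple and has odd eigenfunctions. If $K_\pm=\vec\pi$, each has even eigenfunctions.*

**(e)** *We have $\Gamma_1(\vec\pi)<\Gamma_2(\vec\pi)$, and*
$$
\frac1{\Gamma_{1,2,3}(0)}=\int\frac{\sin^2p_1}{\varepsilon},\qquad
\frac1{\Gamma_1(\vec\pi)}=1-\frac1{3w},\qquad
\frac1{\Gamma_{2,3}(\vec\pi)}=\int\frac{(\cos p_1-\cos p_2)^2}{2\varepsilon}.
$$

Two steps make the proof short. The exact symmetry (4) removes the need for a separate analysis of the gap. The relative bound (7), needed at one energy only, replaces all the asymptotic expansions.

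The other ingredients are known. The reduced equation in §2.1 is the Birman–Schwinger equation of [1], except that we do not divide by the two-particle determinant. This keeps it monotone in the energy. The limiting form in §2.2 is the three-dimensional version of the effective operator in [5]. That paper also counts eigenvalues by monotonicity, and observes that the limiting exchange term changes sign under $K\mapsto K+\vec\pi$.

No result of [1–6] is used. We need only the value of $w$, the min–max principle, and Weyl's theorem that compact perturbations preserve the essential spectrum [7].

## 2. Proof of Theorem B

### 2.1. Reduction to one edge of a monotone family

Let $\mathfrak h=\{\varphi\in L^2(\mathbb T):\int\varphi=0\}$, and define $J\varphi(p,q)=(\varphi(p)-\varphi(q))/\sqrt2$ for $\varphi\in\mathfrak h$. For antisymmetric $f$ we have $J^*f(p)=\sqrt2\int f(p,q)\,dq$. Hence $J^*J=1$ and $JJ^*=V$.

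For a real, continuous, symmetric function $F(p,q)$, put $L_F=J^*FJ$ and $m_F(p)=\int F(p,q)\,dq$. Then
$$
\langle\varphi,L_F\varphi\rangle=\frac12\iint F\,|\varphi(p)-\varphi(q)|^2
=\int m_F|\varphi|^2-\iint F\,\overline{\varphi(p)}\varphi(q).\tag{1}
$$
The map $F\mapsto L_F$ preserves order, and $L_1=1$. The last term in (1) comes from a compact operator, and $\mathfrak h$ has codimension one. So Weyl's theorem gives
$$
\sigma_{\rm ess}(L_F)=[\min m_F,\ \max m_F].\tag{2}
$$

Let $z=t-\lambda<E_{\min}$, $R=(E-z)^{-1}$ and $\eta=1/\lambda$. Define
$$
F_t=\frac{E-t}{1+\eta(E-t)},\qquad A(t)=L_{F_t}.\tag{3}
$$
Then $F_t=\lambda(1-\lambda R)$. With $X=\lambda J$ and $Y=J^*R$,
$$
(H-z)R=1-XY,\qquad A(t)=\lambda(1-YX).
$$
If $Z$ inverts $1-YX$ modulo compact operators, then $1+XZY$ does the same for $1-XY$, and the roles of $X$ and $Y$ can be exchanged. Also, $X$ maps $\ker(1-YX)$ onto $\ker(1-XY)$, with inverse $Y$. Therefore:

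- $z\in\sigma_{\rm ess}(H)$ if and only if $0\in\sigma_{\rm ess}(A(t))$;
- $\varphi\mapsto RJ\varphi$ is a bijection from $\ker A(t)$ onto $\ker(H-z)$.

If $t\notin[0,M]$, then $F_t$ has a strict constant sign and $A(t)$ is invertible. So we need only consider $t\in[0,M]$, where $z<0\le E_{\min}$ holds automatically.

From now on **we allow either sign of $\eta$** in (3), and assume $\delta=36M^3|\eta|<1$. Then $|\eta(E-t)|<1/10$, so $-2\le\partial_tF_t\le-\frac12$. Moreover, $m_{F_0}>0>m_{F_M}$ everywhere. Hence $\min m_{F_t}$ and $\max m_{F_t}$ have unique zeros $t_-\le t_+$ in $(0,M)$. By (2), this proves **(a)**, with $\tau_\pm=t_\pm-\lambda$.

Since $\varepsilon(p+\vec\pi)=6-\varepsilon(p)$, we have $E_K(p+\vec\pi,q+\vec\pi)=M-E_{K+\vec\pi}(p,q)$. Displaying the parameters,
$$
F_t^{K,\eta}(p+\vec\pi,q+\vec\pi)=-F_{M-t}^{K+\vec\pi,-\eta}(p,q).\tag{4}
$$
Thus translation by $\vec\pi$ turns $A^{K,\eta}(t)$ into $-A^{K+\vec\pi,-\eta}(M-t)$, and $M-t_+^{K,\eta}=t_-^{K+\vec\pi,-\eta}$. This translation preserves parity, and so does $RJ$ when $K\in\{0,\vec\pi\}$.

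It therefore suffices to prove (b)–(d) for the kernels of $A(t)$ with $0\le t\le t_-$.

### 2.2. The limiting form

Put $E^\circ=E-3-3\gamma$, so that $m_{E^\circ}=\varepsilon$. Let $c_j(p)=\cos(p_j-K_j/2)$ and $s_j(p)=\sin(p_j-K_j/2)$. Then
$$\cos(K_j-p_j-q_j)=c_j(p)c_j(q)-s_j(p)s_j(q).$$
Since $\int\varphi=0$, formula (1) shows that the form of $L_{E^\circ}$ is $D+\gamma W$, where
$$
D[\varphi]=\int\varepsilon|\varphi|^2,\qquad W[\varphi]=\sum_{j=1}^3\Big(|\langle c_j,\varphi\rangle|^2-|\langle s_j,\varphi\rangle|^2\Big).\tag{5}
$$

Substitute $\psi=\sqrt\varepsilon\,\varphi$. This maps $\mathfrak h$ injectively into $\mathcal K=\{\varepsilon^{-1/2}\}^\perp\subset L^2(\mathbb T)$. The image is dense in $\mathcal K$, because $\sqrt\varepsilon\,\chi$ is constant for any $\chi$ orthogonal to it.

Let $\Pi$ be the orthogonal projection onto $\mathcal K$, and put $u_j=\Pi(c_j/\sqrt\varepsilon)$ and $v_j=\Pi(s_j/\sqrt\varepsilon)$. Then $D[\varphi]=\|\psi\|^2$ and $W[\varphi]=\langle\psi,S\psi\rangle$, where
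$$
S=\sum_{j=1}^3\big(|u_j\rangle\langle u_j|-|v_j\rangle\langle v_j|\big).\tag{6}
$$
The six vectors $u_j,v_j$ are linearly independent, since $1,c_j,s_j$ are. By Sylvester's law of inertia, $S$ has exactly three negative eigenvalues. **We define $\Gamma_j=\Gamma_j(K)$ by writing these eigenvalues as $-1/\Gamma_j$.**

For every $\kappa>0$, the form $\kappa D+\gamma W$ on $\mathfrak h$ has two properties.

- **(P1)** It is negative definite on some subspace of dimension $\#\{j:\gamma>\kappa\Gamma_j\}$.
- **(P2)** Any subspace on which it is nonpositive has dimension at most $\#\{j:\gamma\ge\kappa\Gamma_j\}$.

Both are clear for $\kappa+\gamma S$ on $\mathcal K$. Property (P2) passes to any subspace. Property (P1) passes to a dense subspace by approximating a finite basis.

### 2.3. The estimate at the edge

**Lemma.** *There is $a\in\mathbb T$ such that, for all $\varphi\in\mathfrak h$ and $\varphi_a=\varphi(\cdot-a)$,*
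$$
(1-\delta)D[\varphi]+\gamma W[\varphi]\ \le\ \langle\varphi_a,A(t_-)\varphi_a\rangle\ \le\ (1+\delta)D[\varphi]+\gamma W[\varphi].\tag{7}
$$
*If $K\in\{0,\vec\pi\}$, one can take $a=0$.*

*Proof.* Let $\|G\|_*$ be the supremum of $|(e\cdot\nabla_p)^kG(p,q)|$ over all $p,q$, unit vectors $e\in\mathbb R^3$, and $k=0,1,2$. Put $\rho=2M^2|\eta|$. We use the inequality $\varepsilon(p)\ge2|p|^2/\pi^2$ on $[-\pi,\pi]^3$.

Write $F_t=E-t-r(E-t)$, where $r(x)=\eta x^2/(1+\eta x)$. We have $r(0)=r'(0)=0$, and $|r''(x)|=2|\eta|(1+\eta x)^{-3}\le3|\eta|$ for $|x|\le M$. Also $|e\cdot\nabla_pE|\le M/3$ and $|(e\cdot\nabla_p)^2E|\le M/6$. The chain rule gives $\|r(E-t)\|_*\le\rho$.

Let $F=F_{t_-}$ and $B=F-E^\circ=3+3\gamma-t_--r(E-t_-)$. Both $m_F=\varepsilon+m_B$ and $\varepsilon$ have minimum $0$. Hence
$$
|3+3\gamma-t_-|\le\rho,\qquad\|B\|_*\le2\rho,\qquad|\nabla m_B|\le\rho.\tag{8}
$$
Let $a\in[-\pi,\pi]^3$ minimize $m_F$. From $m_F(a)\le m_F(0)$ we get
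$$2|a|^2/\pi^2\le\varepsilon(a)\le m_B(0)-m_B(a)\le\rho|a|,$$
so $|a|\le5\rho$.

Now put $G(p,q)=F(p+a,q+a)-E^\circ(p,q)$. Shifting the cosines in $E$ changes $E$ by at most $(2+2\gamma)\sum_j|a_j|\le M|a|$ in the norm $\|\cdot\|_*$. Thus
$$
\|G\|_*\le5M\rho+2\rho\le6M\rho=\delta/3 .
$$
The function $m_G(p)=m_F(p+a)-\varepsilon(p)$ is a difference of two smooth functions that both attain their minimum value $0$ at $p=0$. So $m_G$ and its gradient vanish there, and Taylor's formula gives
$$
|m_G(p)|\le\frac\delta6|p|^2\le\frac\delta3\cdot\frac{\pi^2}4\,\varepsilon(p).\tag{9}
$$
By Cauchy–Schwarz, $(\int|\varphi|)^2\le wD[\varphi]$. Hence (1) yields
$$
|\langle\varphi,L_G\varphi\rangle|\le\frac\delta3\Big(\frac{\pi^2}4+w\Big)D[\varphi]\le\delta D[\varphi].
$$
This is (7), because $\langle\varphi_a,A(t_-)\varphi_a\rangle=\langle\varphi,(L_{E^\circ}+L_G)\varphi\rangle$.

By (9), $a$ is the only zero of $m_F$ on $\mathbb T$. If $K\in\{0,\vec\pi\}$, then $m_F$ is even, so $a=-a$ in $\mathbb T$. Since $|a|\le5\rho<1$, this forces $a=0$. ∎

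### 2.4. Counting and locating the eigenvalues

Let
$$
\mu_n(t)=\inf_{\substack{U\subset\mathfrak h\\ \dim U=n}}\ \max_{\substack{\varphi\in U\\ \|\varphi\|=1}}\langle\varphi,A(t)\varphi\rangle .
$$
The bounds on $\partial_tF_t$ show that $\mu_n$ is continuous and strictly decreasing. Also $\mu_n(0)\ge0$, since $F_0\ge0$. For $t<t_-$, the essential spectrum of $A(t)$ is strictly positive, so the min–max principle gives $\dim\ker A(t)=\#\{n:\mu_n(t)=0\}$. Therefore
$$
N:=\sum_{0\le t<t_-}\dim\ker A(t)=\#\{n:\mu_n(t_-)<0\}.
$$
In other words, $N$ is the largest dimension of a subspace on which $A(t_-)$ is negative definite.

The upper bound in (7) and (P1) give the first inequality in **(b)**. On the direct sum of a negative subspace and $\ker A(t_-)$, the form of $A(t_-)$ is nonpositive. So the lower bound in (7) and (P2) give the last inequality in **(b)**. In particular, $N\le3$.

The six functions $c_j,s_j$ are orthogonal, with squared norm $\frac12$, and $0\le\varepsilon\le6$. By (5), the first three min–max values of $L_{E^\circ}$ lie in $[-\gamma/2,\,6-\gamma/2]$. By (8) and the bound on $r$,
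$$\|A(t)-L_{E^\circ}-(t_--t)\|\le2\rho\le\delta .$$
So $\mu_n(t)=0$ with $n\le3$ implies $\gamma/2-6-\delta\le t_--t\le\gamma/2+\delta$. This is **(c)**.

### 2.5. The symmetric quasimomenta

Let $K\in\{0,\vec\pi\}$ and $t<t_-$. Then $\ker A(t)$ is invariant under permutations and sign changes of the coordinates. Put $\Lambda\varphi=(\langle s_j,\varphi\rangle)_{j=1}^3\in\mathbb C^3$. For $\varphi\in\ker A(t)$, monotonicity and (7) with $a=0$ give
$$
0\ge\langle\varphi,A(t_-)\varphi\rangle\ge(1-\delta)D[\varphi]-\gamma|\Lambda\varphi|^2 .
$$
Hence $\Lambda$ is injective on $\ker A(t)$.

If $K=\vec\pi$, then $s_j=-\cos p_j$. So $\Lambda$ annihilates the odd part of $\varphi$, which must therefore vanish. If $K=0$, then $s_j=\sin p_j$, and the even part vanishes in the same way. In this second case, $\Lambda(\ker A(t))$ is invariant under all signed permutation matrices, so it is $0$ or $\mathbb C^3$. This proves **(d)**.

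For both values of $K$, one of the triples $(u_j)$, $(v_j)$ is even and the other is odd. The triples are thus orthogonal to each other. By (6), the numbers $1/\Gamma_j$ are the eigenvalues of the Gram matrix $(\langle v_i,v_j\rangle)$.

For $K=0$ we have $v_j=\sin p_j/\sqrt\varepsilon$, and this matrix is $\int\sin^2p_1/\varepsilon$ times the identity.

For $K=\vec\pi$, the matrix has equal diagonal entries and equal off-diagonal entries. Its double eigenvalue is
$$
\tfrac12\|v_1-v_2\|^2=\int\frac{(\cos p_1-\cos p_2)^2}{2\varepsilon}.
$$
Since $s_1+s_2+s_3=\varepsilon-3$, its remaining eigenvalue is
$$
\tfrac13\|v_1+v_2+v_3\|^2=\tfrac13\|\Pi\sqrt\varepsilon\|^2=\tfrac13\big(3-w^{-1}\big).
$$
The second number minus the first equals $3\langle v_1,v_2\rangle$. It remains to show that this is positive.

For $k=0,1$, put $g_k(y)=\frac1{2\pi}\int_{-\pi}^\pi(\cos x)^ke^{-y(1-\cos x)}dx$. Using $\varepsilon^{-1}=\int_0^\infty e^{-y\varepsilon}dy$, we obtain
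$$
w\langle v_1,v_2\rangle=w\int\frac{\cos p_1\cos p_2}{\varepsilon}-\Big(\int\frac{\cos p_1}{\varepsilon}\Big)^2
=\int_0^\infty\! g_0^3\int_0^\infty\! g_0g_1^2-\Big(\int_0^\infty\! g_0^2g_1\Big)^2 .
$$
This is positive by Cauchy–Schwarz, because $g_1/g_0$ is not constant: it vanishes at $y=0$ and is positive for $y>0$. This proves **(e)** and completes the proof of Theorem B. ∎

## 3. Deduction of Theorem A

Suppose that $\gamma$ differs from each $\Gamma_j(K_\pm)$, and that
$$
\lambda>\frac{36\,(12+6\gamma)^3}{\min\big\{1,\ \min_j|\gamma/\Gamma_j(K_\pm)-1|\big\}} .
$$
By (b), $\tau_\pm$ is then not an eigenvalue, and
$$N_\pm=\#\{j:\Gamma_j(K_\pm)<\gamma\}.$$
For every $\gamma$, critical or not, (b) shows that this number is a lower bound for $N_\pm$ when $\lambda$ is large.

Now take
$$
\gamma_1=\Gamma_1(K),\qquad\tilde\gamma_1=\Gamma_3(K),\qquad\gamma_2=\Gamma_1(K+\vec\pi),\qquad\tilde\gamma_2=\Gamma_3(K+\vec\pi).
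$$
If the last two coincide, replace $\tilde\gamma_2$ by any larger number. By (e), this is not needed at $K=0$.

For large $\lambda$ we have $\tau_++T_\lambda<0\le E_{\min}$ by (a), and also $\gamma/2+\delta<\min\{\gamma,T_\lambda\}$. Thus $I_\lambda\subset[\tau_+,E_{\min})$. By (c), every eigenvalue in the gap lies both in $I_\lambda$ and in $(\tau_+,\tau_++\gamma)$. Statements 1 and 2 follow. Statements 3 and 4 follow from (d), (e) and $N_-\le3$. ∎

At $K=0$ every eigenvalue below the band is triple, so the same coupling bound serves for one eigenvalue and for three, as asserted in [1].

**The two corrections to [1].**

1. The condition $T_\lambda\to\infty$ is assumed in [1, §5.3] but omitted from the statement of [1, Theorem 1.3]. It is necessary for the existence assertions. If $T_\lambda\le T$ for all $\lambda$, then (b) and (c) show that $I_\lambda$ contains no eigenvalue when $\gamma>\max\{2T+14,\Gamma_3(K+\vec\pi)\}$ and $\lambda$ is large. Our proof of the absence assertions does not use this condition.

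2. The bound printed in [1] as $\gamma_2(0)\le2.93652$ is a numerical evaluation of the inequality $\gamma_2(0)\le1/e_3(0)$ derived there. The integral $e_3(0)$ equals $\frac13\|v_1+v_2+v_3\|^2$ from §2.5. We have proved that equality holds: $\gamma_2(0)=3w/(3w-1)=2.936535\ldots$. The last printed digit is therefore slightly too small.

## References

[1] J. Abdullaev, A. Khalkhuzhaev, Sh. Yu. Kholmatov, *Bound states of 2+1 fermionic trimers on lattice at strong couplings*, arXiv:2502.01099 (2025).

[2] J. I. Abdullaev, A. M. Khalkhuzhaev, K. D. Kuliev, *The existence of eigenvalues of Schrödinger operator on three dimensional lattice*, Methods Funct. Anal. Topology (2022), doi:10.31392/MFAT-npu26_3.2022.01.

[3] A. M. Khalkhuzhaev, J. I. Abdullaev, J. Kh. Boymurodov, *The number of eigenvalues of the three-particle Schrödinger operator on three dimensional lattice*, Lobachevskii J. Math. 43 (2022).

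[4] A. M. Khalkhuzhaev, Kh. G. Khayitov, I. A. Khujamiyorov, *On the spectrum of the Schrödinger operator for a three-particle system on a lattice*, Uch. Zap. Kazan. Univ. Ser. Fiz.-Mat. Nauki 167 (2025), 547–565.

[5] M. V. Dolgopolov, *Effective atom–dimer bands of three-body lattice systems at strong coupling: exact critical mass ratios and a statistics–quasimomentum duality*, arXiv:2609.33576 (2026).

[6] J. Abdullaev, A. Eshniyozov, A. Toshturdiev, M. Dolgopolov, *Precise spectral asymptotics, exponential localization, and spectral gap estimates for the three-boson lattice Schrödinger operator*, arXiv:2609.02488 (2026).

[7] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978, §§XIII.1 and XIII.4.

[8] G. N. Watson, *Three triple integrals*, Quart. J. Math. Oxford 10 (1939), 266–276.
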